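\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\X}{{\mathfrak X}}

\begin{document}

\title[Diagonal algebras of all basic sequences]{A reflexive space in which every basic sequence has a Hereditarily Indecomposable algebra of diagonal operators}
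\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a reflexive Hereditarily Indecomposable (HI) Banach space $\X$ with a Schauder basis such that, for every basic sequence in $\X$, the algebra of diagonal operators on its closed span is HI and consists of compact perturbations of scalars. This follows from a characterization of the HI subspaces of $\mc{L}(Z,\X)$, for $Z\subset\X$, which also shows that $\mc{L}(\X)$ contains no unconditional basic sequence. Argyros, Deliyanni and Tolias obtained an HI algebra of diagonal operators for one basis of a nonreflexive space, and asked whether all bases of their space give HI algebras. We show that they do not.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For a Banach space $X$ with a Schauder basis $(u_n)$, let $\mc{L}_{\diag}(X,(u_n))$ be the algebra of bounded operators having every $u_n$ as an eigenvector. S.A. Argyros, I. Deliyanni and A.G. Tolias \cite[Theorem 1.4]{ADT} constructed a quasi-reflexive HI space $\X_D$ with a basis for which this algebra is isometric to $\X_D^*$, is HI, and consists of compact perturbations of scalars. The identification with the dual requires the basis to dominate the summing basis. Their method is therefore tied to special bases and cannot produce a reflexive space.

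Two questions were left open in \cite{ADT}. The first asks for a reflexive space with a basis on which every diagonal operator is a scalar plus a compact operator. It has recently been settled by P. Wang and Z. Zhu \cite{WZ}. The second asks whether the algebra of diagonal operators is HI, or isomorphic to $\X_D^*$, for \emph{every} basis of $\X_D$. Our first result answers it.

\begin{theorem}\label{thA}
The space $\X_D$ has a Schauder basis whose algebra of diagonal operators is not HI. In particular, this algebra is not isomorphic to $\X_D^*$.
\end{theorem}

The main result of the paper is that a space with the expected property does exist. It can be taken reflexive, and the property can be made to hold in all its subspaces. Throughout, a subspace is closed and infinite dimensional unless otherwise stated.

\begin{theorem}\label{thB}
Over the real or the complex field, there exists a reflexive Banach space $\X$ with a Schauder basis such that every subspace $Z$ of $\X$ satisfies the following.
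\begin{enumerate}
\item[(i)] The spaces $Z$ and $Z^*$ are HI.
\item[(ii)] Every $T\in\mc{L}(Z,\X)$ is a scalar multiple of the inclusion plus a compact operator.
\item[(iii)] For every Schauder basis $(u_n)$ of $Z$, the Banach algebra $\mc{L}_{\diag}(Z,(u_n))$ is HI.
\end{enumerate}
\end{theorem}

The whole of $\mc{L}(Z,\X)$ cannot be HI, since its rank one operators contain complemented copies of $\X$ and $Z^*$. We show that this is essentially the only obstruction. The \emph{evaluation maps} on $\mc{L}(Z,\X)$ are the maps $T\mapsto Tz$, for $z\in Z$, and $T\mapsto T^*f$, for $f\in\X^*$.

\begin{theorem}\label{thC}
Let $Z$ be a subspace of $\X$. A subspace $\mc{A}$ of $\mc{L}(Z,\X)$ is HI if and only if every evaluation map is either strictly singular on $\mc{A}$ or bounded below on a subspace of finite codimension in $\mc{A}$.
\end{theorem}

\begin{corollary}\label{corD}
Let $Z$ be a subspace of $\X$.
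\begin{enumerate}
\item[(i)] The space $\mc{L}(Z,\X)$ contains no unconditional basic sequence. In particular, neither does $\mc{L}(\X)$.
\item[(ii)] The commutant of every injective compact operator on $Z$ with dense range is an HI Banach algebra.
\end{enumerate}
\end{corollary}

The first space with the scalar plus compact property is due to S.A. Argyros and R. Haydon \cite{AH}. The real reflexive space of \cite{WZ} already satisfies part (ii) of Theorem \ref{thB}, and we claim no priority for the existence of such a space. Our construction is different, and we prove (ii) for it because it is needed. Spaces with property (i) were first obtained by V. Ferenczi \cite{F}. Property (ii) says that the compact diagonal operators have codimension one, but it gives no information on their subspace structure. The new content of the paper is part (iii), together with Theorems \ref{thA} and \ref{thC} and Corollary \ref{corD}.

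The norm of $\X$ uses the coding of B. Maurey and H.P. Rosenthal \cite{MR}, in the form given to it by W.T. Gowers and B. Maurey \cite{GM}. It is saturated under constraints, a method of E. Odell and Th. Schlumprecht \cite{OS} developed by S.A. Argyros and P. Motakis \cite{AM}. The new feature is that there are special functionals of two orders. Those of order one force sums of operators to grow, and this produces exact operators in every block subspace of operators. Those of order two code pairs $(f,h)$, where $h$ will be close to $\pm V^*f$ for an exact operator $V$. They keep the alternating sums of exact operators bounded.

The paper is organized as follows. Section 2 contains the proof of Theorem \ref{thA} and is independent of the rest. The space $\X$ is defined in Section 3, and Section 4 collects the basic estimates. In Section 5 we introduce dependent sequences and prove parts (i) and (ii) of Theorem \ref{thB}. Section 6 is devoted to block sequences of operators. In Section 7 we construct the exact operators and complete the proofs.

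\section{On the diagonal operators of $\X_D$}

We begin with some notation. Vectors and functionals are identified with their sequences of coordinates. For an interval $E$ of $\N$, $Ex$ is the restriction of $x$ to $E$ and $\chi_E$ is the characteristic function of $E$. For $x\in c_{00}$, $\ran x$ is the smallest interval containing $\supp x$, and $x<y$ means $\max\supp x<\min\supp y$. The letter $C$ denotes absolute constants, whose value may change.

Recall that a space is HI if and only if, for any two subspaces $Y_1,Y_2$ and any $\e>0$, there are $y_i\in Y_i$ with $\|y_1-y_2\|<\e\|y_1+y_2\|$. A space with an HI subspace of finite codimension is HI.

We use the following facts from \cite[Section 3]{ADT}. The real space $\X_D$ has a normalized bimonotone basis $(e_n)$. There are integers with $m_1=2$, $m_{j+1}=m_j^5$ and $n_j>m_j^{4\log_2m_j+2}$ for $j>1$, such that:
\begin{enumerate}
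\item[(a)] $\|\chi_E\|_{\X_D^*}\le1$ for every interval $E$;
\item[(b)] $\|f_1+\cdots+f_d\|\le m_{2j}$ whenever $d\le n_{2j}$ and $f_1<\cdots<f_d$ belong to $B_{\X_D^*}$;
\item[(c)] pointwise multiplication by $f\in\X_D^*$ has norm at most $\|f\|$ on $\X_D$.
\end{enumerate}

\begin{lemma}\label{tails}
Let $x\in c_{00}$ with $\|x\|_{\X_D}\le1$, and let $t:\N\to\N$ be nondecreasing and unbounded. Then the functional $g$ with coordinates $g(i)=\chi_{[t(i),\infty)}(x)$ has norm at most $C$.
\end{lemma}

\begin{proof}[\bf Proof.]
Let $g$ be supported in $[1,L]$ and put $\e_j=m_{2j}/n_{2j}$. Starting from $i_1=1$, let $i_{r+1}$ be the first $i\in(i_r,L]$ with $|g(i)-g(i_r)|>\e_j$. These differences are values at $x$ of characteristic functions of successive intervals. By (a) and (b), there are fewer than $n_{2j}$ of them. Hence there is a step function $g_j$ on $[1,L]$, with at most $n_{2j}$ steps, such that $\|g_j\|_\infty\le1$ and $\|g-g_j\|_\infty\le\e_j$. Using (a) and (b) again,
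\[
\|g_1\|\le m_2,\qquad \|g_{j+1}-g_j\|\le2(\e_j+\e_{j+1})m_{2j+2}.
\]
Since $m_{2j+2}=m_{2j}^{25}$, these bounds are summable.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thA}.]
Put $u_1=e_1$, $u_{2k}=e_{2k}-e_{2k-1}$ and $u_{2k+1}=e_{2k+1}-e_{2k-1}$. The biorthogonal functionals are $u_{2k}^*=e_{2k}^*$ and $u_{2k-1}^*=\chi_{[2k-1,\infty)}$. The $n$-th partial sum projection maps $x$ to $[1,n]x+\chi_{(n,\infty)}(x)e_{n'}$, where $n'$ is the largest odd integer not exceeding $n$. Thus $(u_n)$ is a Schauder basis.

Consider finite sums
\[
S=\sum_ka_k\,u_{4k+3}^*\otimes u_{4k+3},\qquad T=\sum_kb_k\,u_{2k}^*\otimes u_{2k},\qquad y=\sum_ka_ku_{4k+3}.
\]
For large $N$ we have $Se_N=y$ and $Te_N=0$, so $\|y\|\le\|S+T\|$. For $x\in c_{00}$ of norm at most one, $Sx$ is the pointwise product $g\cdot y$, where $g$ is given by Lemma \ref{tails} with $t(i)=4\lceil i/4\rceil-1$. By (c), $\|S\|\le C\|y\|\le C\|S+T\|$. The closed spans of the operators $S$ and of the operators $T$ therefore form a topological direct sum. The last assertion follows because $\X_D^*$ is HI \cite[Theorem 1.4]{ADT}.
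\end{proof}

\section{Definition of the space $\X$}

From now on the scalars are real or complex. An element of $c_{00}$ is \emph{rational} if its coordinates are in $\Q$, respectively in $\Q+i\Q$.

Fix nondecreasing unbounded functions $\vp,\psi:\N\to\Q$ such that
\[
\tfrac14\le\vp(d)\le\psi(d)\le\tfrac d4,\qquad \vp(d^2)\le2\vp(d),\qquad\psi(d^2)\le2\psi(d),
\]
and such that $\gamma=\psi/\vp$ is unbounded and equals $1$ infinitely often. For example, let $\ell(d)$ be the least integer $r\ge0$ with $d\le2^{2^r}$, and take $\psi=(\ell+1)/4$ and $\vp=(u\circ\ell)/4$. Here $u(0)=1$, and $u$ alternately stays constant for longer and longer stretches and follows the rule $u(r+1)=\min\{2u(r),r+2\}$ until $u(r)=r+1$. In any case $\psi(d)=O(\log d)$.

Choose integers $2\le N_1<N_2<\cdots$ with $N_{i+1}\ge N_i^2$, $\vp(N_{i+1})\ge N_i$ and
\[
\gamma(N_i)=1\quad(i\text{ odd}),\qquad \gamma(N_i)=\max_{d\le N_i}\gamma(d)\ge N_{i-1}\quad(i\text{ even}).
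\]
Let $\Omega_1=\{N_3,N_5,\ldots\}$, $\Omega_2=\{N_2,N_4,\ldots\}$ and $\Omega=\Omega_1\cup\Omega_2$. For $M=N_i\in\Omega$ write $M^-=N_{i-1}$. Put $\kappa=1/16$.

Consider the countably many sequences $(t,p_0,f_1,h_1,p_1,\ldots,f_l,h_l,p_l)$, where $t\in\{1,2\}$, $l\ge0$, $p_0<\cdots<p_l$ are positive integers and the $f_i,h_i$ are rational. Fix an injective function $\sigma$ on this set with
\[
\sigma(t,p_0,\ldots,p_l)\in\Omega_t,\qquad\sigma(t,p_0,\ldots,p_l)\ge p_l^2.
\]

\begin{definition}
Given a bimonotone norm on $c_{00}$ and $s\in\N$, put
\[
|f|_s=\max\Big\{\sum_{i=1}^s\|E_if\|:\;E_1<\cdots<E_s\text{ intervals}\Big\}.
\]
A sequence $f_1<\cdots<f_r$ of nonzero elements is \emph{flat} if $\|f_1\|<1$ and $|f_l|_{\max\supp f_{l-1}}<1$ for $l\ge2$.
\end{definition}

The norms $|\cdot|_s$ increase with $s$, and $|f|_1=\|f\|$, $|f|_{2s}\le2|f|_s$ and $|Ef|_s\le|f|_s$. Flatness passes to subsequences and to restrictions to an interval. Zero terms are always discarded when we speak of flatness.

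\begin{definition}[The space $\X$]\label{space}
Let $W$ be a set of rational elements of $c_{00}$ of supremum norm at most one, containing every $e_i^*$ and closed under restriction to intervals. Let $\|\cdot\|_W$ be the gauge of its absolutely convex hull. For $d\in\N$ we define sets $D^0_d(W)$, $D^1_d(W)$, $D^2_d(W)$, in this order.

The set $D^0_d(W)$ consists of all $\frac{\vp(d)}d(f_1+\cdots+f_r)$, where $0\le r\le d$ and $(f_l)$ is a rational sequence which is flat for $\|\cdot\|_W$.

Let $t\in\{1,2\}$. A \emph{special sequence of order $t$} is a sequence
\[
(p_0,f_1,h_1,p_1,\ldots,f_n,h_n,p_n)
\]
such that $f_l$ and $h_l$ are supported in $J_l=(p_{l-1},p_l]$ and
\[
f_l\in\kappa D^{t-1}_{M_l}(W),\qquad h_l\in\kappa D^0_{M_l}(W),\qquad\text{where }M_l=\sigma(t,p_0,\ldots,p_{l-1}).
\]
The set $D^t_d(W)$ consists of all the functionals
\[
\frac{\psi(d)}d\,E\sum_{l\in L}f_l\qquad\text{and}\qquad\frac{\psi(d)}d\,E\sum_{l\in L}h_l
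\]
arising from such sequences, where $E$ and $L\subset\{1,\ldots,n\}$ are intervals, possibly empty, and $\#L\le d$.

Put $W_0=\{0,e_1^*,e_2^*,\ldots\}$ and $W_{m+1}=W_0\cup\bigcup_{t,d}D^t_d(W_m)$. These sets increase and have the properties required of $W$. Let
\[
D^t_d=\bigcup_mD^t_d(W_m),\qquad D=\bigcup_mW_m.
\]
The space $\X$ is the completion of $c_{00}$ under $\|x\|=\sup_{f\in D}|f(x)|$.
\end{definition}

\begin{remark}
Every $D^t_d$ is closed under restriction to intervals, and $(e_i)$ is a normalized bimonotone basis of $\X$. The gauges $\|\cdot\|_{W_m}$ decrease on $c_{00}$ to the norm of $\X^*$. Flatness is a finite set of strict inequalities, and special sequences are finite. Hence the descriptions in Definition \ref{space} remain valid with the norm of $\X^*$ and the sets $D^t_d$. From now on $|\cdot|_s$, flatness and special sequences refer to these. The symbols $J_l$ and $M_l$ keep the meaning given above.

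We say that $f\in D^t_d$ has \emph{order} $t$ and \emph{weight} $d$. Its \emph{coefficient} is $c=\vp(d)/d$ if $t=0$, and $c=\psi(d)/d$ otherwise, so $c\le1/4$. These notions refer to a chosen representation of $f$. The functionals $e_i^*$ have weight $\infty$.
\end{remark}

\begin{lemma}\label{flat}
\begin{enumerate}
\item[(a)] If $f\in D$ has weight $d<\infty$, then $|f|_{\lceil\sqrt d\rceil}\le12$. Thus $|f|_n\le12$ for every $f\in D$ of weight at least $n^2$.
\item[(b)] Every $f\in D^t_d$ has the form $c(f_1+\cdots+f_r)$, where $c$ is its coefficient, $r\le d$ and $(f_l)$ is flat. If $t\ge1$ and $l\ge2$, then $f_l\in\kappa D^{t'}_M$ for some $t'<t$ and $M\ge(\max\supp f_{l-1})^2$.
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof.]
(a) Put $q=\lceil\sqrt d\rceil$. We have $f=\frac{w(d)}d\sum_lg_l$, where $w$ is $\vp$ or $\psi$ and the $g_l$ are supported in at most $d$ successive intervals. By Definition \ref{space}, a sum of at most $q$ consecutive $g_l$ has norm at most $q/w(q)$. Let $E_1<\cdots<E_q$, and suppose that $E_k$ meets $d_k$ of those intervals. Then $\sum_kd_k\le d+q$, and since $w(d)\le2w(q)$,
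\[
\|E_kf\|\le\frac{w(d)}d\Big\lceil\frac{d_k}q\Big\rceil\frac q{w(q)}\le\frac{2(d_k+q)}d.
\]
The sum over $k$ is at most $2(d+q+q^2)/d\le12$.

(b) By (a) and $M_l\ge p_{l-1}^2$, the terms of a special sequence satisfy
\begin{equation}\label{specflat}
|f_l|_{p_{l-1}}<1,\qquad|h_l|_{p_{l-1}}<1.
\end{equation}
The assertion now follows from the definition.
\end{proof}

We call the $f_l$ in (b) the \emph{pieces} of $f$. If $f$ is supported in $[n,\infty)$, then every piece except the first satisfies $|f_l|_n<1$.

For $x\in\X$ put
\[
\nu_s(x)=\sup\{|h(x)|:\;h\in c_{00},\ |h|_s\le1\}.
\]
Then $\nu_s(Ex)\le\nu_s(x)\le\|x\|$, and $\nu_s$ decreases as $s$ increases. The sum $h$ of at most $s$ successive functionals of norm at most one has $|h|_s\le2s$. Hence, for intervals $E_1<\cdots<E_r$,
\begin{equation}\label{nu1}
\sum_{l=1}^r\|E_lx\|\le2s\,\nu_s(x)\qquad\text{if }r\le s.
\end{equation}
The definition of $D^0_d$ and rational approximation give
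\begin{equation}\label{nu2}
\sum_{l=1}^r\nu_{s_l}(E_lx)\le\frac d{\vp(d)}\|x\|\qquad\text{if }r\le d\text{ and }s_l\ge\max E_{l-1}\text{ for }l\ge2.
\end{equation}

\section{The basic estimates and exact pairs}

\begin{lemma}\label{basic}
Let $E_1<\cdots<E_n$ be intervals with $n\le\min E_1$. Let $\rho$ be a seminorm on $c_{00}$ such that $\rho(f)\le K\|f\|$ and $\rho(f)\le\e\sum_k\|E_kf\|$ for all $f$. If $f\in D$ has weight at least $n^2$, then $\rho(f)\le12\e$. If $f\in D$ has finite weight $d$ and coefficient $c$, then $\rho(f)\le c(K+d\e)$.
\end{lemma}

\begin{proof}[\bf Proof.]
The first estimate follows from Lemma \ref{flat}(a). For the second, restrict $f$ to $[n,\infty)$. The seminorm is at most $K$ on the first piece and at most $\e$ on each of the others.
\end{proof}

\begin{corollary}\label{upper}
If $x_1<\cdots<x_n$ belong to $B_\X$ and $n\le\min\supp x_1$, then $\|\sum_kx_k\|\le48\psi(n)$.
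\end{corollary}

\begin{proof}[\bf Proof.]
Let $x=\sum_kx_k$. Lemma \ref{basic} for $\rho(f)=|f(x)|$ gives
\[
\|x\|\le\max\{12,\ \tfrac14\|x\|+2\psi(n)\}.\qedhere
\]
\end{proof}

The next lemma is the reason for the constraint of flatness. The constant $\delta$ in it is allowed to depend on the sequence.

\begin{lemma}\label{detect}
Let $E_k$ be finite intervals with $\min E_k\to\infty$. Let $\rho_k$ be seminorms on $c_{00}$ with $\rho_k(f)=\rho_k(E_kf)$ and $\sup_{\|f\|\le1}\rho_k(f)=1$. After passing to a subsequence, there are $\delta>0$, integers $s_k\to\infty$ and functionals $f_k$ supported in $E_k$ with $|f_k|_{s_k}\le1$ and $\rho_k(f_k)\ge\delta$.
\end{lemma}

\begin{proof}[\bf Proof.]
Choose $g_k\in D$ supported in $E_k$ with $\rho_k(g_k)\ge3/4$. If the weights tend to infinity along a subsequence, take $f_k=g_k/12$. Otherwise we may assume that they all equal some finite $d$. The first piece of $g_k$ contributes at most $1/4$. Hence some other piece $f_k$ has $\rho_k(f_k)\ge1/(2\psi(d))$, and $|f_k|_{\min E_k}<1$.
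\end{proof}

\begin{proposition}\label{refl}
The space $\X$ is reflexive.
\end{proposition}

\begin{proof}[\bf Proof.]
Corollary \ref{upper} and $\psi(n)/n\to0$ show that the basis is shrinking. Let $(x_k)$ be a block sequence with $\inf_k\|x_k\|>0$. By Lemma \ref{detect}, there is $\delta>0$ such that for every $s$ we have $\nu_s(x_k)\ge\delta$ for infinitely many $k$. By \eqref{nu2}, $\sup_n\|\sum_{k\le n}x_k\|\ge\delta\vp(d)$ for every $d$. Thus the basis is boundedly complete.
\end{proof}

\begin{definition}
Let $M\in\Omega$ and $K\ge1$. A seminorm $\rho$ on $c_{00}$ is \emph{$(M,K)$ exact} if there are intervals $E_1<\cdots<E_M$ with $M\le\min E_1$ such that, for all $f$,
\[
\rho(f)\le K\|f\|,\qquad\rho(f)\le\frac K{M^-}\sum_{k=1}^M\|E_kf\|.
\]
A vector $x$, or an operator $V$ into $\X$, is $(M,K)$ exact if the seminorm $|f(x)|$, respectively $\|V^*f\|$, is.
\end{definition}

\begin{lemma}\label{orth}
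There is a function $\eta(p)$ decreasing to $0$ with the following property. If $M,M'\in\Omega$ are distinct and at least $p$, $\rho$ is $(M,K)$ exact and $g\in D$ has weight $M'$, then $\rho(g)\le K\eta(p)$.
\end{lemma}

\begin{proof}[\bf Proof.]
Apply Lemma \ref{basic}. If $M'>M$, then $M'\ge M^2$ and $\rho(g)\le12K/M^-$. If $M'<M$, then $M'\le M^-$ and $\rho(g)\le2K\psi(M')/M'$.
\end{proof}

For each $n$ we fix $\pi(n)\ge n$ with $n^3\eta(\pi(n))\le1$. We also fix, for the rest of the paper, a subspace $Z$ of $\X$.

\begin{definition}
A \emph{test sequence} is a sequence $(z_k,f_k)$ in $Z\times c_{00}$ such that $(z_k)$ is weakly null, $\min\supp f_k\to\infty$ and $\sup_k|f_k|_{s_k}<\infty$ for some $s_k\to\infty$. It is \emph{normal} if $\|z_k\|\le1$, $f_k$ is rational and there are intervals $I_1<I_2<\cdots$ with
\[
\supp f_k\subset I_k,\qquad\|z_k-I_kz_k\|\le2^{-k},\qquad|f_k|_{\max I_{k-1}}<1,
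\]
where $\max I_0=1$.
\end{definition}

Every test sequence becomes normal after passing to a subsequence, multiplying both coordinates by positive constants, and perturbing $(f_k)$ by a norm null sequence. Subsequences of normal sequences are normal.

\begin{remark}\label{balance}
Let $(y_k)$ be normalized and weakly null in $\X$. Approximate it by blocks and apply Lemma \ref{detect}. Along a subsequence we obtain functionals $f_k$, as in the definition of a test sequence, with $\inf_k|f_k(y_k)|>0$. In particular, there is a test sequence $(v_k,g_k)$ with $g_k(v_k)=1$.

Let $(z_k,f_k)$ be any test sequence. If $k'=k'(k)$ increases fast enough, then
\[
\tilde z_k=z_k+v_{k'},\qquad\tilde f_k=f_k-f_k(z_k)g_{k'}
\]
is a test sequence with $\tilde f_k(\tilde z_k)\to0$. We call it a \emph{balancing} of $(z_k,f_k)$. Annihilating pairs are used for a similar purpose in \cite{AH} and \cite{WZ}.
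\end{remark}

A finite set $F\subset\N$ is \emph{admissible} if $\#F\le\min F$. Given a normal test sequence and an admissible $F$ with $\#F=M\in\Omega_1$, put
\[
z_F=\frac1{\vp(M)}\sum_{k\in F}z_k,\qquad x_F=\frac1{\vp(M)}\sum_{k\in F}I_kz_k,\qquad f_F=\kappa\frac{\vp(M)}M\sum_{k\in F}f_k.
\]
We call $(x_F,f_F)$ an \emph{exact pair}. We have $f_F\in\kappa D^0_M$, and $x_F$ is $(M,48)$ exact by Corollary \ref{upper} and $\gamma(M)=1$. Moreover,
\[
f_F(x_F)=\frac\kappa M\sum_{k\in F}f_k(z_k),\qquad\|z_F-x_F\|\le4\sum_{k\in F}2^{-k}.
\]

\section{Dependent sequences and the HI property of $\X$}

We first record the consequence of the injectivity of $\sigma$. It will be applied both to vectors and to operators.

\begin{lemma}\label{match}
Let $(p_0,f_1,h_1,\ldots,f_n,h_n,p_n)$ be a special sequence with $p_0\ge\pi(n)$. Let $\rho_l$ be $(M_l,K)$ exact seminorms with $\rho_l(f)=\rho_l(J_lf)$. Suppose that $g\in D$ has order $1$ or $2$ and weight $d<n^2$, and is supported in $(p_0,\infty)$. Then $g=g_0+g_1+g_2$, where
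\[
\|g_0\|\le\tfrac14,\qquad\sum_{m=1}^n\rho_m(g_2)\le K,
\]
and $g_1$ equals $\frac{\psi(d)}d\sum_{l\in L}f_l$ or $\frac{\psi(d)}d\sum_{l\in L}h_l$ for an interval $L\subset\{1,\ldots,n\}$ with $\#L\le d$.
\end{lemma}

\begin{proof}[\bf Proof.]
We may assume that $g\ne0$. Write $g=c\sum_{l=a}^bEw_l$, with $Ew_a\ne0$ and $Ew_b\neq0$. Here the $w_l$ are either the terms $f'_l$ or the terms $h'_l$ of a second special sequence, whose data we mark with primes. Put $g_0=cEw_a$. For $l>a$ we have $p'_{l-1}>p_0$. Hence $M'_l\ge p_0$, and $|w_l|_n<1$ by \eqref{specflat}.

Let $j$ be the largest index such that the two special sequences have the same order and coincide up to $p_j$. Put $j=-1$ if there is no such index. The terms with $a<l<b$ and $l\le j$ form $g_1$. Let $g_2$ be the sum of the remaining terms.

If $l>\max\{a,j+1\}$, then $M'_l\notin\{M_1,\ldots,M_n\}$ because $\sigma$ is injective. Lemma \ref{orth} gives $\sum_m\rho_m(Ew_l)\le nK\eta(p_0)$. Any other term of $g_2$ has $l=j+1$ or $l=b$, and for it $\sum_m\rho_m(Ew_l)\le K|w_l|_n\le K$. Therefore
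\[
\sum_m\rho_m(g_2)\le c\big(2K+n^3K\eta(p_0)\big)\le K.\qedhere
\]
\end{proof}

\begin{definition}
A \emph{$K$-dependent sequence} of length $n$ consists of a special sequence $(p_0,f_1,h_1,\ldots,f_n,h_n,p_n)$ with $p_0\ge\pi(n)$ and of $(M_l,K)$ exact vectors $x_l$ supported in $J_l$, such that for every interval $L\subset\{1,\ldots,n\}$,
\[
\Big|\sum_{l\in L}f_l(x_l)\Big|\le K,\qquad\Big|\sum_{l\in L}h_l(x_l)\Big|\le K.
\]
\end{definition}

\begin{proposition}\label{dep}
Every $K$-dependent sequence satisfies $\|\sum_{l=1}^nx_l\|\le48K\vp(n)$.
\end{proposition}

\begin{proof}[\bf Proof.]
Let $x=\sum_lx_l$, and let $g\in D$ be supported in $(p_0,\infty)$. If $g$ has weight at least $n^2$, then $|g(x)|\le12K$. Suppose that its weight $d$ is less than $n^2$. If $g$ has order $0$, Lemma \ref{basic} gives
\[
|g(x)|\le\tfrac14\|x\|+K\vp(d)\le\tfrac14\|x\|+2K\vp(n).
\]
Otherwise Lemma \ref{match} gives $|g(x)|\le\frac14\|x\|+\frac14K+K$. Take the supremum over $g$ and use $\vp(n)\ge1/4$.
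\end{proof}

\begin{proposition}\label{gain}
Let $(z_k,f_k)$ be a normal test sequence with $|f_k(z_k)|\le2^{-k}$, and let $n,p\in\N$. There are admissible sets $F_1<\cdots<F_n$ with $\min F_1\ge p$ and a special sequence $(p_0,f_{F_1},0,p_1,\ldots,f_{F_n},0,p_n)$ of order $1$, with $\#F_l=M_l$, which is $48$-dependent with the vectors $x_{F_l}$.

Suppose, in addition, that $T\in\mc{L}(Z,\X)$ and $\delta>0$ satisfy $f_k(Tz_k)\ge\delta$ and $|f_k(Tz_m)|\le2^{-k-m}$ for $k,m\in\bigcup_lF_l$, $m\ne k$. Then
\begin{equation}\label{lower}
\|T\|\ge\frac{\kappa\delta\psi(n)-1}{C\vp(n)}.
\end{equation}
\end{proposition}

\begin{proof}[\bf Proof.]
Take $p_0\ge\max\{p,\pi(n)\}$. Once $p_{l-1}$, and hence $M_l\in\Omega_1$, has been determined, choose an admissible $F_l$ beyond $p_{l-1}$ with $\#F_l=M_l$, and put $p_l=\max I_{\max F_l}$. The sequence is dependent because $\sum_l|f_{F_l}(x_{F_l})|\le1$.

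By Proposition \ref{dep}, the vector $z=\sum_lz_{F_l}\in Z$ has norm at most $C\vp(n)$. The functional $f=\frac{\psi(n)}n\sum_lf_{F_l}$ belongs to $D^1_n$. In $f(Tz)$, the terms $f_k(Tz_k)$ contribute at least $\kappa\delta\psi(n)$, and the other terms contribute at most $1$ in modulus.
\end{proof}

The right side of \eqref{lower} does not depend on $p$, and it tends to infinity as $n\to\infty$ in $\Omega_2$.

\begin{theorem}\label{spc}
Every $T\in\mc{L}(Z,\X)$ is a scalar multiple of the inclusion $\iota$ plus a compact operator.
\end{theorem}

\begin{proof}[\bf Proof.]
Take $(v_k,g_k)$ from Remark \ref{balance}. We may assume that $g_k(Tv_k)$ converges to some $\lambda$. Put $S=T-\lambda\iota$, so that $g_k(Sv_k)\to0$.

Suppose that $S$ is not compact. Since $Z$ is reflexive, there is a weakly null $(z_k)$ in $Z$ with $\|Sz_k\|=1$. Remark \ref{balance} gives, along a subsequence, a test sequence $(z_k,f_k)$ with $\inf_k|f_k(Sz_k)|>0$. For a sufficiently fast balancing, $\tilde f_k(S\tilde z_k)-f_k(Sz_k)\to0$. Make the balanced sequence normal, multiply its vectors by scalars of modulus one, and pass to a subsequence. Since both coordinates are weakly null, we can arrange all the hypotheses of Proposition \ref{gain} for $S$, with a fixed $\delta>0$. Then \eqref{lower} contradicts the boundedness of $S$.
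\end{proof}

The next lemma uses the blocking argument of R.C. James \cite{Ja}.

\begin{lemma}\label{james}
For every subspace $Y$ of $Z^*$ there is a test sequence with $f_k(z_k)=1$ and $\dist(f_k|_Z,Y)\to0$.
\end{lemma}

\begin{proof}[\bf Proof.]
Fix $s\ge2$. We claim that there is a weakly null sequence in $B_Y$, every subsequence of which has $s$ terms whose sum has norm greater than $s/2$.

Let $(\xi_k)$ be normalized and weakly null in $Y$. Take norming vectors, subtract their weak limit and pass to a subsequence. We obtain a weakly null $(z_k)$ in $2B_Z$ with $\xi_k(z_k)\to1$ and $|\xi_k(z_m)|\le2^{-k-m}$ for $m\ne k$, and with $z_k$ within $2^{-k}$ of the $k$-th term of a block sequence. By Corollary \ref{upper}, every sum of $n$ terms $\xi_k$ with sufficiently large indices has norm at least $n/(C\psi(n))$.

If the claim fails, every weakly null sequence in $B_Y$ has a subsequence all of whose $s$-term sums have norm at most $s/2$. Multiplying successive such sums by $2/s$ gives a new weakly null sequence in $B_Y$. After $r$ iterations we find, arbitrarily far out, sums of $s^r$ terms $\xi_k$ of norm at most $(s/2)^r$. Hence $2^r\le C\psi(s^r)$, which is false for large $r$. This proves the claim.

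Now let $(\xi_k)$ be as in the claim. Extend the $\xi_k$ to $\X$ with the same norms, and subtract a weak limit of the extensions, which vanishes on $Z$. After passing to a subsequence and truncating, we get a block sequence $(h_k)$ in $2B_{\X^*}$ with $\|h_k|_Z-\xi_k\|\to0$. A suitable average $f_s$ of $s$ of the $h_k$ then satisfies
\[
|f_s|_s\le4,\qquad\min\supp f_s\ge s,\qquad\|f_s|_Z\|>\tfrac13,\qquad\dist(f_s|_Z,Y)\le\tfrac1s.
\]
Choose $z_s\in B_Z$ with $f_s(z_s)>1/3$. Pass to a weakly convergent subsequence, subtract the limit and rescale the vectors.
\end{proof}

\begin{theorem}\label{dualHI}
The spaces $Z^*$ and $Z$ are Hereditarily Indecomposable.
\end{theorem}

\begin{proof}[\bf Proof.]
Let $Y_1,Y_2$ be subspaces of $Z^*$. Lemma \ref{james} gives $0<\delta\le1$ and, for $i=1,2$, a normal test sequence with $f_k(z_k)=\delta$ and $\dist(f_k|_Z,Y_i)\le2^{-k}$.

Fix $n$ and choose a special sequence $(p_0,0,h_1,p_1,\ldots,0,h_n,p_n)$ of order $1$, with $p_0\ge\pi(n)$, as follows. For each $l$ let $(x_l,h_l)$ be an exact pair of weight $M_l$, supported in $J_l$. It is taken from the first test sequence for odd $l$ and from the second for even $l$. Since $h_l(x_l)=\kappa\delta$, the vectors $(-1)^lx_l$ make the sequence $48$-dependent. Hence $x=\sum_l(-1)^lx_l$ has norm at most $C\vp(n)$. Put
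\[
a=\frac{\psi(n)}n\sum_{l\text{ odd}}h_l,\qquad b=\frac{\psi(n)}n\sum_{l\text{ even}}h_l.
\]
Then $a+b\in D$, $\|b-a\|\le\psi(n)$ and $(b-a)(x)=\kappa\delta\psi(n)$. Taking the exact pairs far enough out, we can ensure that $\dist(a|_Z,Y_1)\le1$, $\dist(b|_Z,Y_2)\le1$ and $\dist(x,Z)<1/\psi(n)$. Thus
\[
\|(a+b)|_Z\|\le1,\qquad\|(b-a)|_Z\|\ge\frac{\kappa\delta\psi(n)-1}{C\vp(n)}.
\]
Letting $n\to\infty$ in $\Omega_2$ shows that $Z^*$ is HI. This applies to every subspace of $\X$. A space with indecomposable dual is indecomposable, so $Z$ is HI as well.
\end{proof}

\section{Block sequences of operators}

The subspace $Z$ need not be spanned by blocks. We therefore localize the domains of operators by means of an inequality.

\begin{definition}\label{blockdef}
A \emph{block sequence of operators} is a sequence of nonzero operators $T_k:Z\to\X$, together with finite intervals $E_1<E_2<\cdots$, such that $T_k=E_kT_k$ and the following holds. If $p\le q$, $T\in\spann\{T_p,\ldots,T_q\}$ and $E=[\min E_p,\max E_q]$, then
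\begin{equation}\label{loc}
|f(Tz)|\le\|T^*f\|\,\|Ez\|+2^{-p}\|T\|\qquad(f\in B_{\X^*},\ z\in B_Z).
\end{equation}
A nonzero such $T$ is called a \emph{block}. Taking $[p,q]$ minimal, we write $p(T)=p$ and $E(T)=E$. For a finite set $F$ we put $T_F=\sum_{k\in F}T_k$.
\end{definition}

Successive blocks again form a block sequence of operators, which we call a \emph{derived} sequence. We have $\min E(T)\ge p(T)$ and $\|T^*f\|\le\|T\|\,\|E(T)f\|$. By bimonotonicity, restricting a linear combination of the $T_k$ to an interval of indices does not increase its norm. If $(T_k)$ is bounded, then \eqref{loc} shows that $T_kz\to0$ for every $z\in Z$.

The following proof is a variant of the overlap argument of W.B. Johnson \cite{Jo}.

\begin{lemma}\label{blocking}
Let $\mc{S}_1,\mc{S}_2,\ldots$ be subspaces of $\mc{K}(Z,\X)$ on which all evaluation maps are strictly singular. There are $S_k\in\mc{S}_k$ of norm one and a block sequence of operators $(T_k)$ with $\|S_k-T_k\|\le2^{-k-4}$.
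\end{lemma}

\begin{proof}[\bf Proof.]
Write $P_t$ for restriction to $[1,t]$. Given $n$, $\e>0$ and finitely many finite rank operators $R_i$ on $Z$, there are a finite set $U\subset B_Z$ and $n'>n$ with the following property. For each $z\in B_Z$ there are $u\in U$ and $t\in(n,n']$ such that
\[
\|P_tz-u\|<\e,\qquad\|R_i(z-u)\|<\e\quad\text{for all }i.
\]
Indeed, for $u\in B_Z$ choose $t>n$ with $\|P_tu-u\|<\e$. The displayed conditions define a weak neighborhood of $u$, and $B_Z$ is weakly compact.

Put $\e_k=2^{-k-4}$ and $n_0=0$. At step $k$, apply this observation to $n_{k-1}$ and $\e_k$, with no operators, to obtain $U_k$ and $n_k'$. Finitely many evaluation maps can be made simultaneously small on a unit vector of $\mc{S}_k$. Using also compactness, we find $S_k\in\mc{S}_k$ of norm one and $n_k''>n_k'$ such that $T_k=(P_{n_k''}-P_{n_{k-1}})S_k$ satisfies
\[
\|S_k-T_k\|\le\e_k,\qquad\|T_ku\|\le\e_k\quad(u\in U_1\cup\cdots\cup U_k).
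\]
Apply the observation again, to $n_k''$, $\e_k/k$ and $T_1,\ldots,T_k$, to obtain $U_k'$ and $n_k$. Put $E_k=(n_{k-1},n_k]$.

Let $T=\sum_{k=p}^qa_kT_k$, so that $|a_k|\le2\|T\|$. For $z\in B_Z$ take the corresponding $u\in U_p$ and $u'\in U_q'$, and put $w=u'-u$. Then $\|w\|\le\|Ez\|+2\e_p$, and
\[
\|T(z-w)\|\le\|T(z-u')\|+\|Tu\|\le6\e_p\|T\|.
\]
This gives \eqref{loc}.
\end{proof}

\begin{lemma}\label{group}
Let $V_1,\ldots,V_n$ be successive blocks with sum $V$, and let $f\in B_{\X^*}$, $s\in\N$ and $A>0$. Suppose that $\sum_i\|V_{G_i}^*f\|\le A$ for every family of at most $s$ successive intervals $G_i$ of $\{1,\ldots,n\}$. Then there is a set $S$ of at most $s$ indices such that, for $z\in B_Z$,
\[
|f(Vz)|\le2A\,\nu_s(E(V)z)+\sum_{r\in S}|f(V_rz)|+2^{1-p(V)}\|V\|.
\]
\end{lemma}

\begin{proof}[\bf Proof.]
Starting from the left, repeatedly remove the shortest initial interval $G$ with $\|V_G^*f\|>A/s$. Fewer than $s$ intervals are removed. Let $S$ consist of their last points. The complement of $S$ is a union of at most $s$ successive intervals $G$ with $\|V_G^*f\|\le A/s$. Apply \eqref{loc} to each of these and add, using \eqref{nu1}.
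\end{proof}

\begin{definition}
A block $V$ is \emph{$\Gamma$-fine} if $\|V\|\le1$ and $V$ is the sum of $n$ successive blocks of norm at most $1/\Gamma$, where $p(V)\ge\max\{n,\Gamma\}$.

A finite or infinite block sequence of operators is \emph{$K$-smooth} if $\|T_k\|\le K$ and
\[
\|T_kz\|\le K\big(\nu_{s_k}(E_kz)+2^{-k}\big)\qquad(z\in B_Z),
\]
where $s_1=1$ and $s_k=\max E_{k-1}$. It is \emph{$K$-bounded} if $\|T_F\|\le K$ for every admissible $F$. Both properties pass to subsequences.
\end{definition}

\begin{lemma}\label{fine}
For every $s$ and $\e>0$ there is $\Gamma(s,\e)$ such that, if $\Gamma\ge\Gamma(s,\e)$ and $V$ is $\Gamma$-fine, then
\[
\|Vz\|\le24\nu_s(E(V)z)+\e\qquad(z\in B_Z).
\]
Consequently, a sequence of $\Gamma_k$-fine blocks with $\Gamma_k\to\infty$ has a $24$-smooth subsequence.
\end{lemma}

\begin{proof}[\bf Proof.]
Let $f\in D$. If its weight is less than $s^2$, Lemma \ref{basic} gives
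\[
|f(Vz)|\le\tfrac14\|Vz\|+\psi(s^2)/\Gamma.
\]
Otherwise $|f|_s\le12$, and Lemma \ref{group} with $A=12$ gives
\[
|f(Vz)|\le24\nu_s(E(V)z)+s/\Gamma+2^{1-\Gamma}.
\]
Take the supremum over $f$.
\end{proof}

\begin{lemma}\label{plain}
Let $(T_k)$ be $K$-smooth and let $\#F\le\min E(T_F)$. Then, for $f\in D^0_d$,
\[
\|T_F^*f\|\le\frac{\vp(d)}d\|T_F\|+15K.
\]
\end{lemma}

\begin{proof}[\bf Proof.]
Restrict $f$ to $E(T_F)$. The first piece accounts for the first term. Let $g\in D^0_d$ be the rest of $f$, so that $\sum_{k\in F}\|E_kg\|\le\vp(d)$.

Fix $z\in B_Z$, and put $\alpha_k=\nu_{s_k}(E_kz)$ and $q=\lceil\sqrt d\rceil$. Let $B\subset F$ index the $q$ largest $\alpha_k$, with $B=F$ if $\#F\le q$. By \eqref{nu2}, $\alpha_k\le1/\vp(q)$ for $k\in F\setminus B$. Therefore
\[
|g(T_Fz)|\le K\sum_{k\in F}\|E_kg\|(\alpha_k+2^{-k})\le K\Big(|g|_q+\frac{\vp(d)}{\vp(q)}+1\Big)\le15K.\qedhere
\]
\end{proof}

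\begin{lemma}\label{tests}
Let $(T_k)$ be a normalized block sequence of operators. After passing to a subsequence, there are $\delta>0$ and a normal test sequence with $E_k\subset I_k$ and
\[
|f_k(z_k)|\le2^{-k},\qquad f_k(T_kz_k)\ge\delta,\qquad|f_k(T_kz_m)|\le2^{-k-m}\quad(m\ne k).
\]
In particular, $T_m^*f_k=0$ for $m\ne k$.
\end{lemma}

\begin{proof}[\bf Proof.]
Apply Lemma \ref{detect} to $\rho_k(f)=\|T_k^*f\|$, and choose $z_k\in B_Z$ with $\inf_k|f_k(T_kz_k)|>0$. Since $T_k\to0$ pointwise, we may subtract a weak limit and assume that $(z_k)$ is weakly null. Take a balancing so fast that $T_k^*g_{k'}=0$ and $\|T_kv_{k'}\|\to0$. This changes $f_k(T_kz_k)$ by a null sequence. Make the balanced sequence normal, with $E_k\subset I_k$, and multiply its vectors by scalars of modulus one. Both $(z_k)$ and $(T_k^*f_k)$ are weakly null, so a subsequence has the required properties.
\end{proof}

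\begin{lemma}\label{smoothex}
Every block sequence of operators has a normalized $24$-smooth derived sequence.
\end{lemma}

\begin{proof}[\bf Proof.]
By Lemma \ref{fine}, it suffices to find a $\Gamma$-fine block of norm one for every $\Gamma$. Normalize the given sequence $(T_k)$. If there is an admissible $F$ with $\min F\ge\Gamma$ and $\|T_F\|\ge\Gamma$, take $T_F/\|T_F\|$.

Otherwise a tail of $(T_k)$ is $\Gamma$-bounded. Apply Lemma \ref{tests} to this tail, and then Proposition \ref{gain} with $n\in\Omega_2$ and $p\ge\max\{n,\Gamma\}$. The operator $T=\sum_{l=1}^nT_{F_l}$ satisfies \eqref{lower}, so $\|T\|\ge\Gamma^2$ if $n$ is large. Since $\|T_{F_l}\|\le\Gamma$, the block $T/\|T\|$ is $\Gamma$-fine.
\end{proof}

\begin{proposition}\label{c0}
Every block sequence of operators has a normalized derived sequence which is $K$-smooth and $K$-bounded for some $K$.
\end{proposition}

\begin{proof}[\bf Proof.]
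Suppose not. We construct, for $t=0,1,2,3$, a normalized $24$-smooth derived sequence $(T_k)$ such that
\begin{equation}\label{kill}
\|T_k^*g\|\le\frac{\psi(d)}d+2^{-k}\qquad(g\in D^{t'}_d,\ t'<t,\ d\in\N)
\end{equation}
and, when $t\ge1$, $\sup_i\|T_k^*e_i^*\|\le2^{-k}$. For $t=3$ this gives $\|T_k\|\le3/4$, a contradiction. The case $t=0$ is Lemma \ref{smoothex}.

Suppose that $(T_k)$ has been found for some $t\le2$. Let $F$ be admissible, $n=\#F$ and $p=\min F$. We claim that
\begin{equation}\label{step}
\|T_F^*g\|\le\frac{\psi(d)}d\|T_F\|+C\qquad(g\in D^{t'}_d,\ t'\le t).
\end{equation}
For $d\ge n^2$ this follows from Lemma \ref{basic}, and for $t'=0$ from Lemma \ref{plain}. In the remaining case, restrict $g$ to $E(T_F)$. Its first piece contributes at most $\frac{\psi(d)}d\|T_F\|$. By Lemma \ref{flat}(b), each other piece is $\kappa$ times a functional of order less than $t$ and of weight at least $p^2$. By \eqref{kill}, their total contribution is at most
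\[
\psi(p^2)\,p\,\Big(\sup_{M\ge p^2}\frac{\psi(M)}M+2^{-p}\Big).
\]
This is bounded independently of $p$, because $\psi(M)=O(\log M)$. The claim follows. We also have $\|T_F^*e_i^*\|\le1$ for all $i$.

By assumption, no tail of $(T_k)$ is $K$-bounded for any $K$. Hence there are admissible sets $F_1<F_2<\cdots$ with $\|T_{F_j}\|\to\infty$. By Lemma \ref{fine} and \eqref{step}, a subsequence of $(T_{F_j}/\|T_{F_j}\|)$ has the properties required for $t+1$.
\end{proof}

The next estimate matches the lower bound \eqref{lower} up to a constant independent of the length.

\begin{proposition}\label{two}
Let $(T_k)$ be $K$-smooth and $K$-bounded, and let $N\in\Omega_2$. Let $F_1<\cdots<F_N$ be admissible with $\min F_1\ge N^2$, and put $U=\sum_{r=1}^NT_{F_r}$. Then
\[
\|U\|\le48K\gamma(N),\qquad\|U^*h\|\le\frac{2\vp(N)}N\|U\|+12K\quad(h\in D^0_N).
\]
\end{proposition}

\begin{proof}[\bf Proof.]
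If $f\in D$ has weight at least $N^2$, then $\|U^*f\|\le12K$. We shall prove that if $f$ has weight $d<N^2$ and coefficient $c$, then
\begin{equation}\label{twoest}
\|U^*f\|\le2c\|U\|+12K\frac{cd}{\vp(d)}.
\end{equation}
This gives the second assertion at once. It also gives the first, because $2c\le1/2$ and $cd/\vp(d)\le\gamma(d)\le2\gamma(N)$. The last inequality follows from the choice of $N$ when $d\le N$, and from $\psi(N^2)\le2\psi(N)$ when $N<d<N^2$.

Put $F=\bigcup_rF_r$, restrict $f$ to $E(U)$, and let $f_1,f_2,\ldots$ be its pieces. Let $H$ be the set of $k\in F$ for which $E_k$ meets the ranges of at least two pieces. Then $\#H<d<N^2$. Hence $H$ is admissible and $\|T_H\|\le K$.

For each $l$, the indices $k\in F\setminus H$ for which $E_k$ meets $\ran f_l$ form an interval of $F$. Let $G_1<\cdots<G_m$ be the nonempty ones among these intervals, and let $w_1,\ldots,w_m$ be the corresponding pieces. Then $m\le d$ and, for $z\in B_Z$,
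\[
f(Uz)=f(T_Hz)+c\sum_{i=1}^mw_i(T_{G_i}z).
\]
The terms $i=1,2$ contribute at most $2c\|U\|$.

For $i\ge3$ put $a_i=\max E(T_{G_{i-2}})$. Then $N\le a_i<\max\supp w_{i-1}$, so $|w_i|_{a_i}<1$. Also $a_i\le s_k$ for $k\in G_i$. Take at most $a_i$ successive intervals of $G_i$ and intersect them with the sets $F_r$. We obtain at most $2a_i$ successive admissible sets. Hence Lemma \ref{group} applies to $(T_k)_{k\in G_i}$ and $w_i$, with $s=a_i$ and $A=2K$. For the resulting set $S$, smoothness gives
\[
\sum_{k\in S}|w_i(T_kz)|\le|w_i|_{a_i}\max_{k\in G_i}\|T_kz\|\le K\big(\nu_{a_i}(E(T_{G_i})z)+2^{-\min G_i}\big).
\]
Since $\|T_{G_i}\|\le NK$, it follows that
\[
|w_i(T_{G_i}z)|\le5K\nu_{a_i}(E(T_{G_i})z)+3NK\,2^{-\min G_i}.
\]
The last terms add up to at most $3K$, because $\min G_i\ge N^2$. Applying \eqref{nu2} separately to odd and to even $i$, we get
\[
\sum_{i\ge3}\nu_{a_i}(E(T_{G_i})z)\le\frac{2d}{\vp(d)}.
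\]
Thus $|f(Uz)|\le2c\|U\|+2K+10Kcd/\vp(d)$. Since $cd\ge\vp(d)$, this proves \eqref{twoest}.
\end{proof}

\section{The Banach algebras $\mc{L}_{\diag}(Z,(u_n))$ are HI}

We first construct exact operators of every weight in $\Omega_2$.

\begin{proposition}\label{exact}
For every block sequence of operators there is $K\geq1$ with the following property. For all $N\in\Omega_2$, $p\in\N$ and $\e>0$ there are a block $V$ with $p(V)>p$, and $x\in c_{00}$, $f\in\kappa D^1_N$ and $h\in\kappa D^0_N$ supported in $(p,\infty)$, such that:
\begin{enumerate}
\item[(i)] $V$ is $(N,24)$ exact and $V/24$ is $N^-$-fine;
\item[(ii)] $x$ is $(N,K)$ exact, $\dist(x,Z)<\e$, $h(x)=1$ and $|f(x)|\le\e$;
\item[(iii)] $\|V^*f-h|_Z\|\le\e$;
\item[(iv)] $\|V^*h\|\le3\vp(N)/N+1/N^-$.
\end{enumerate}
\end{proposition}

\begin{proof}[\bf Proof.]
By Proposition \ref{c0} and Lemma \ref{tests}, we may assume that $(T_k)$ is normalized, $K_0$-smooth and $K_0$-bounded, and that it has a test sequence $(z_k,f_k)$ and a constant $\delta$ as in Lemma \ref{tests}. Smoothness gives
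\[
|f_k(T_kz)|\le K_0\nu_{s_k}(E_kz)+K_02^{-k}\|z\|\qquad(z\in Z).
\]
By the Hahn--Banach theorem, $T_k^*f_k$ is the restriction to $Z$ of a sum of two functionals on $\X$, each dominated by one of these two seminorms. The first is supported in $E_k$ and has $|\cdot|_{s_k}$-norm at most $K_0$. After rational approximation we obtain a rational $h_k$ supported in $E_k$ with
\begin{equation}\label{lift}
|h_k|_{s_k}<1,\qquad\Big\|\frac1{2K_0}T_k^*f_k-h_k|_Z\Big\|\le2^{-k}.
\end{equation}
In particular, $(h_k)$ is flat.

Take $F_1<\cdots<F_N$ from Proposition \ref{gain}, with $q=\min F_1>\max\{p,N^2\}$ large. Put $h_{F_r}=\kappa\frac{\vp(M_r)}{M_r}\sum_{k\in F_r}h_k$. This functional belongs to $\kappa D^0_{M_r}$ and is supported in $J_r$. As in \eqref{specflat}, the sequence $(h_{F_r})_r$ is flat. Define
\[
V=\frac1{2K_0\gamma(N)}\sum_{r=1}^NT_{F_r},\qquad x_0=\frac1{\vp(N)}\sum_{r=1}^Nx_{F_r},
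\]
\[
f=\kappa\frac{\psi(N)}N\sum_{r=1}^Nf_{F_r}\in\kappa D^1_N,\qquad h=\kappa\frac{\vp(N)}N\sum_{r=1}^Nh_{F_r}\in\kappa D^0_N.
\]

Proposition \ref{two} gives $\|V\|\le24$ and (iv). Each of the $N$ summands of $V$ has norm at most $1/\gamma(N)\le1/N^-$, and (i) follows. Since $\psi(N)/\gamma(N)=\vp(N)$ and $T_m^*f_k=0$ for $m\ne k$, \eqref{lift} gives $\|V^*f-h|_Z\|\le2^{1-q}$.

By Proposition \ref{dep}, $x_0$ is $(N,48^2)$ exact. Both $\dist(x_0,Z)$ and $|f(x_0)|$ are at most $C2^{-q}$. Finally,
\[
h(x_0)=\frac{\kappa^2}N\sum_{r=1}^N\frac1{M_r}\sum_{k\in F_r}h_k(z_k).
\]
By \eqref{lift} and $f_k(T_kz_k)\ge\delta$, we have $|h(x_0)|\ge\kappa^2\delta/(4K_0)$ when $q$ is large. Thus $x=x_0/h(x_0)$ satisfies (ii) for large $q$, with $K$ depending only on $K_0$ and $\delta$.
\end{proof}

\begin{proposition}\label{main}
Let $(T_k)$ be a block sequence of operators and let $\e>0$. There are $A\in\spann\{T_k:k\text{ odd}\}$ and $B\in\spann\{T_k:k\text{ even}\}$ with $\|A-B\|<\e\|A+B\|$.
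\end{proposition}

\begin{proof}[\bf Proof.]
Let $K$ satisfy Proposition \ref{exact} for both the odd and the even subsequence, and fix $n$. Choose $p_0\ge\pi(n)$ so large that every $N\in\Omega_2$ with $N\ge p_0$ satisfies
\[
\frac{3\vp(N)}N+\frac1{N^-}\le\frac1n,\qquad N^-\ge\Gamma(1,\tfrac12).
\]
We construct a special sequence of order $2$ whose $l$-th pair is $(f_l,(-1)^lh_l)$. Suppose that it has been constructed up to $p_{l-1}$, so that $M_l\in\Omega_2$ is determined. Apply Proposition \ref{exact} to the subsequence with the parity of $l$, with $N=M_l$, $p=p_{l-1}$ and error $1/(4n)$. We obtain $V_l,x_l,f_l,h_l$. Choose $p_l$ beyond $E(V_l)$ and the supports of $x_l,f_l,h_l$, and so large that
\[
N^-\ge\Gamma(\max E(V_l),2^{-l-1})\qquad\text{for all }N\in\Omega_2\text{ with }N\ge p_l.
\]
By Lemma \ref{fine}, the sequence $((-1)^lV_l)_{l\le n}$ is $24^2$-smooth. Put
\[
V_+=\sum_{l=1}^nV_l,\qquad V_-=\sum_{l=1}^n(-1)^lV_l.
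\]

\smallskip
\emph{The lower estimate.} We have $|f_l(x_l)|\le1/(4n)$ and $(-1)^lh_l(x_l)=(-1)^l$. Hence the vectors $x_l$ make the special sequence $K$-dependent, and $x=\sum_lx_l$ has norm at most $48K\vp(n)$. Choose $z\in Z$ with $\|z-x\|\le1/4$, and put
\[
f=\frac{\psi(n)}n\sum_lf_l\in D^2_n,\qquad h=\frac{\psi(n)}n\sum_lh_l.
\]
Since $h(x)=\psi(n)\ge\|h\|$, we have $|h(z)|\ge\frac34\psi(n)$. Also $\|V_+^*f-h|_Z\|\le1$ by Proposition \ref{exact}(iii). Therefore
\[
\|V_+\|\ge\frac{\gamma(n)}{CK}-1.
\]

\smallskip
\emph{The upper estimate.} Let $g\in D$ be supported in $(p_0,\infty)$. If $g$ has weight at least $n^2$, then $\|V_-^*g\|\le24\cdot12$. If $g$ has order $0$, Lemma \ref{plain} gives $\|V_-^*g\|\le\frac14\|V_-\|+C$.

In the remaining case, apply Lemma \ref{match} to the seminorms $\rho_l(\cdot)=\|V_l^*(\cdot)\|$, and write $g=g_0+g_1+g_2$. Then $\|V_-^*g_0\|\le\frac14\|V_-\|$ and $\|V_-^*g_2\|\le24$. There are two possibilities for $g_1$. If $g_1=\frac{\psi(d)}d\sum_{l\in L}f_l$, then by Proposition \ref{exact}(iii), $V_-^*g_1$ is within distance $1$ of the restriction to $Z$ of
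\[
\frac{\psi(d)}d\sum_{l\in L}(-1)^lh_l.
\]
This functional belongs to $D^2_d$, so $\|V_-^*g_1\|\le2$. If $g_1=\frac{\psi(d)}d\sum_{l\in L}(-1)^lh_l$, then Proposition \ref{exact}(iv) and the choice of $p_0$ give
\[
\|V_-^*g_1\|\le\sum_{l=1}^n\|V_l^*h_l\|\le1.
\]
In all cases $\|V_-^*g\|\le\frac14\|V_-\|+C$. Hence $\|V_-\|\le C$.

\smallskip
Take $A=\sum_{l\text{ odd}}V_l$ and $B=\sum_{l\text{ even}}V_l$, with $n$ chosen so that $\gamma(n)$ is large.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thC}.]
The necessity holds for any operator $\Phi$ on an HI space. Indeed, suppose that $\Phi$ is bounded below by $\delta>0$ on some subspace, but is bounded below on no subspace of finite codimension. Then $\Phi$ has norm at most $\delta/2$ on another subspace \cite[Proposition 2.c.4]{LT}, and the two subspaces form a topological direct sum.

For the sufficiency, suppose first that some evaluation map is bounded below on a subspace of finite codimension in $\mc{A}$. That subspace embeds into $\X$ or into $Z^*$, so $\mc{A}$ is HI by Theorem \ref{dualHI}.

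Otherwise all evaluation maps are strictly singular on $\mc{A}$. Let $\mc{S},\mc{T}$ be subspaces of $\mc{A}$. By Theorem \ref{spc}, we may assume that they consist of compact operators. Apply Lemma \ref{blocking} with $\mc{S}_k=\mc{S}$ for odd $k$ and $\mc{S}_k=\mc{T}$ for even $k$. If $T=\sum_ka_kT_k$ is a finite sum, then $|a_k|\le2\|T\|$, and so
\[
\Big\|\sum_ka_kS_k-T\Big\|\le\frac18\|T\|.
\]
Proposition \ref{main} therefore gives, for every $\e>0$, operators $A\in\mc{S}$ and $B\in\mc{T}$ with $\|A-B\|<2\e\|A+B\|$. Thus $\mc{A}$ is HI.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thB}.]
Reflexivity and parts (i) and (ii) are Proposition \ref{refl} and Theorems \ref{dualHI} and \ref{spc}. Let $(u_n)$ be a basis of $Z$, and regard $\mc{A}=\mc{L}_{\diag}(Z,(u_n))$ as a subspace of $\mc{L}(Z,\X)$. On $\mc{A}$ the maps $T\mapsto Tu_n$ and $T\mapsto T^*u_n^*$ have rank one. The span of $(u_n)$ is dense in $Z$, and by reflexivity the span of $(u_n^*)$ is dense in $Z^*$. Hence every evaluation map on $\mc{A}$ is a norm limit of finite rank operators, and so is strictly singular. Theorem \ref{thC} shows that $\mc{A}$ is HI.
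\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{corD}.]
(i) Every subspace of $\mc{L}(Z,\X)$ has an HI subspace. Indeed, either all evaluation maps are strictly singular on it, or it has a subspace which embeds into $\X$ or $Z^*$. A space with an unconditional basis has no HI subspace.

(ii) Let $R$ be injective and compact with dense range. Its commutant is infinite dimensional. Otherwise $R$ would satisfy a polynomial equation, which by injectivity may be taken with nonzero constant term, and the identity would be compact. On the commutant, the maps
\[
T\mapsto T(Rz)=R(Tz),\qquad T\mapsto T^*(R^*\xi)=R^*(T^*\xi)
\]
are compact for all $z\in Z$ and $\xi\in Z^*$. Both $R$ and $R^*$ have dense range, the latter by reflexivity. Hence all evaluation maps are compact on the commutant, and Theorem \ref{thC} applies.
\end{proof}

\begin{remark}
The proof of Theorem \ref{thB}(iii) applies without change to the diagonal operators of any Markushevich basis of $Z$. It also applies to the noncommutative algebra of block diagonal operators of any finite dimensional decomposition of $Z$.
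\end{remark}

\begin{remark}
The identification of the algebra with the dual space in \cite{ADT} has no analogue for a reflexive space, since an algebra of diagonal operators is never reflexive. Indeed, a weak cluster point of the partial sum projections would be both compact and equal to the identity.
\end{remark}

\begin{remark}
By Corollary \ref{upper}, the space $\X$ is not superreflexive. We leave open whether Theorem \ref{thB} holds for a uniformly convex space, and whether there is a space for which part (iii) holds for the bases of all quotients of subspaces.
\end{remark}

\end{document}
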